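# Optimal Metric Distortion for Randomized Rules That Compare Few Candidates at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters and candidates lie in an unknown metric space, and a voting rule tries to select a candidate close to the voters on average. Its distortion is the worst-case ratio between its expected cost and the optimal cost. A $k$-tournament rule never sees a complete ballot. It knows only how often each ordering of each set of at most $k$ candidates occurs. The optimal distortion of randomized $k$-tournament rules was known to be $3$ for $k=2$ and $7/3$ for $k=3$.

We prove that for $k=4$ it is exactly $11/5$. The optimal rule needs only the frequency with which each candidate is the favorite in each set of at most four. We then show that as $k$ grows, randomized $k$-tournament rules come within $O(\sqrt{\log k/k})$ of the optimal distortion for complete rankings. This holds although that optimum is unknown, and the error does not depend on the number of candidates. For $k\le 5$, complete rankings are strictly more powerful.

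## 1 Introduction

A voting rule turns rankings into a decision, and rankings omit the strength of preferences. Distortion [18] measures the welfare lost through this omission. In the metric model [1], a voter's cost for a candidate is the distance between them, and constant distortion is possible.

Many classical rules use much less than the rankings. They look only at the weighted tournament graph, which records the outcome of every pairwise vote. Munagala and Wang [17] gave a deterministic rule of this kind with distortion $2+\sqrt5$. They asked whether such rules are strictly weaker than the best rule with access to complete rankings.

The answer is yes. With complete rankings, deterministic rules achieve $3$ [10, 14], and the randomized optimum $\rho^*$ lies between $2.1126$ [5] and $2.1248$ [2]. With pairwise data, deterministic rules cannot achieve $3$ [6], and the randomized optimum is exactly $3$ [7, 11].

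This leaves the question of how much must be added to pairwise data. Charikar, Ramakrishnan, Tan and Wang [6] introduced $k$-tournament rules, which see the aggregate preferences on every set of $k$ candidates. They showed that deterministic rules of this kind approach distortion $3$ as $k$ grows. Let $\rho_k$ be the optimal distortion of randomized $k$-tournament rules. Cai et al. [2] proved that $\rho_3=7/3$. To our knowledge, no further value of $\rho_k$ was known, nor whether $\rho_k$ tends to $\rho^*$.

### 1.1 Our Results

In Section 3 we prove that $\rho_4=11/5$ (Theorems 3.4 and 3.8). The natural rule for four-way comparisons is the stable $3$-lottery, but its distortion is $7/3$ [2], the same as with triples. Our rule uses a different cubic score, derived from Simpson's quadrature rule. The analysis cuts each ranking at a random depth, which reduces all metrics to one inequality in three real variables. We verify that inequality by hand. The lower-bound construction also gives $\rho_5\ge 17/8>\rho^*$.

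In Section 4 we prove that $\rho_k\le\rho^*+O(\sqrt{\log k/k})$ (Theorem 4.2). So for randomized rules, the advantage of complete rankings over comparisons of bounded size can be made arbitrarily small.

| $k$ | 2 | 3 | 4 | 5 | $k\to\infty$ |
|---|---|---|---|---|---|
| $\rho_k$ | $3$ | $7/3$ | $11/5$ | in $[17/8,\ 11/5]$ | tends to $\rho^*$ |
| Source | [7, 11] | [2] | this paper | this paper | this paper |

These results fall short of settling the two main constants of the area. We do not determine $\rho^*$ or the optimal distortion of deterministic weighted tournament rules, and we do not improve the known bounds on either.

### 1.2 Related Work

**Randomized rules.** The first bound below $3$ was $2.753$ [7]. It was lowered to $5/2$ [9, 21], to about $2.136$ [19], and to $2.1248$ [2]. The closest work to ours is [2]. We take from it the idea of bounding each voter's cost up to a correction that has no positive contribution on average. Our use of the level sets of the distance to the optimum follows [5, 7].

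**Stable lotteries.** Stable lotteries originate in committee selection [8]. Versions with a general score function appear in [4, 20], and our rule belongs to this family. What is new here is the choice of score and its analysis.

**Limited information.** The optimal distortion of deterministic weighted tournament rules lies between $3.1828$ and $1+2\sqrt2$ [15]. Which classical rules can be computed from small comparisons is studied in [12]. Sampling has been used to shrink the support of a lottery [3, 13]. In Section 4 we instead sample the adversary's metrics, using the sample compression argument of learning theory [16].

## 2 Preliminaries

### 2.1 Social Choice Rules

Let $\mathcal C$ be a set of $n$ candidates and $\mathcal V$ a finite set of voters. Each voter $v$ has a strict ranking $\succ_v$ of $\mathcal C$, and these rankings form the *profile*. We write $\mathbb E_v$ for the average over voters, and $w(X,Y)$ for the fraction of voters with $X\succ_v Y$.

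A *lottery* is a probability distribution $p$ on $\mathcal C$. A randomized rule maps each profile to a lottery.

### 2.2 Metric Distortion

A pseudometric $d$ on $\mathcal C\cup\mathcal V$ is *consistent* with the profile if $X\succ_v Y$ implies $d(v,X)\le d(v,Y)$. Social costs are
$$S(X,d)=\mathbb E_v\, d(v,X),\qquad S(p,d)=\sum_X p(X)\,S(X,d).$$
A lottery has distortion at most $\rho$ if $S(p,d)\le\rho\min_X S(X,d)$ for every consistent $d$. The distortion of a rule is the supremum over profiles. We write $\rho^*$ for the optimal distortion of randomized rules, and $\rho^{(k)}\le\rho^*$ for the optimum on elections with at most $k$ candidates.

We use the following standard bound.

**Lemma 2.1.** If $w(X,Y)=\eta>0$, then $S(X,d)\le(2/\eta-1)\,S(Y,d)$ for every consistent $d$.

*Proof.* Each voter who prefers $X$ is at distance at least $d(X,Y)/2$ from $Y$. Hence $d(X,Y)\le 2S(Y,d)/\eta$. The triangle inequality for the other voters gives $S(X,d)\le S(Y,d)+(1-\eta)\,d(X,Y)$. ∎

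### 2.3 $k$-Tournaments

The *$k$-tournament* of a profile lists, for each ordering of each set of at most $k$ candidates, the fraction of voters who agree with that ordering. A *$k$-tournament rule* depends only on this list. We write $\rho_k$ for the infimum of the distortion of randomized $k$-tournament rules. Clearly $\rho_2\ge\rho_3\ge\dots\ge\rho^*$.

For example, the Copeland rule is a deterministic $2$-tournament rule, and its distortion is at most $5$ [1].

## 3 Simpson-Lottery Voting Rule

In this section we define the rule SimpsonLottery and show that its distortion is at most $11/5$ (Theorem 3.4). We then show that no $4$-tournament rule does better (Theorem 3.8). All decimals in this section are exact.

Define
$$\beta(z)=0.6(1-z)(1-2z)^2,\qquad h(z)=0.4-z+\beta(z)=1-4z+4.8z^2-2.4z^3.$$
The function $h$ is decreasing, and $\int_0^1h=0$. The function $\beta$ vanishes at $1/2$ and $1$, two of the three nodes of Simpson's rule. These are the depths that appear in the lower bound.

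Given a lottery $p$, voter $v$ lays out the candidates on $[0,1]$ from best to worst. Candidate $X$ occupies the interval of length $p(X)$ that starts at its *depth*
$$z_v(X)=p(\{Y:Y\succ_v X\}).$$

**Definition 3.1.** The *score* of $X$ against $p$ is
$$\phi_X(p)=\mathbb E_v\int_0^1h\big(z_v(X)+\theta\,p(X)\big)\,d\theta .$$
The lottery $p$ is *stable* if $\phi_X(p)\le0$ for all $X\in\mathcal C$.

**Lemma 3.2.** A stable lottery exists. The set of stable lotteries depends only on how often each candidate is the favorite in each set of at most four candidates.

*Proof.* Each voter's intervals tile $[0,1]$, so $\sum_Xp(X)\phi_X(p)=\int_0^1h=0$. Let $\phi_X^+=\max(\phi_X,0)$. By Brouwer's theorem, the map
$$p\mapsto\left(\frac{p(X)+\phi_X^+(p)}{1+\sum_Y\phi_Y^+(p)}\right)_{X\in\mathcal C}$$
has a fixed point. At that point, $\phi_X^+=p(X)\sum_Y\phi_Y^+$ for every $X$. If the sum were positive, every candidate in the support would have a positive score, contradicting the identity above. So the fixed point is stable.

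The integral in Definition 3.1 is a polynomial of degree at most three in $1-z_v(X)$, with coefficients that depend only on $p(X)$. Moreover, $(1-z_v(X))^j$ is the probability that $X$ is $v$'s favorite in $\{X,Y_1,\dots,Y_j\}$, where the $Y_i$ are drawn independently from $p$. Averaging over $v$ for $j\le3$ proves the second claim. ∎

**Definition 3.3.** SimpsonLottery outputs the lexicographically smallest stable lottery.

The stable lotteries form a nonempty compact set, so this is a well-defined $4$-tournament rule.

**Theorem 3.4.** Every stable lottery has distortion at most $11/5$. In particular, $\rho_4\le 11/5$.

### 3.1 Main Theorem: Improved Distortion Bound

Fix a stable lottery $p$. For a nonempty set $I\subseteq\mathcal C$ and a voter $v$, define:

- $a_v(I)$ is the depth of $v$'s best candidate outside $I$, or $1$ if $I=\mathcal C$.
- $b_v(I)$ is the right endpoint of the interval of $v$'s worst candidate in $I$.

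Then $a_v(I)\le p(I)\le b_v(I)$. The quantity $1-b_v(I)$ is the probability of drawing a candidate that $v$ ranks below all of $I$.

Let $\gamma(z)=\beta(z)$ for $z\le1/2$ and $\gamma(z)=0$ for $z\ge1/2$. This function is continuously differentiable and nonincreasing, with $\gamma(0)=0.6$. One may think of $-\gamma'/0.6$ as the density of a random cut in the ranking. The next lemma bounds the probability of drawing a candidate below $I$ in terms of the probability that the cut falls between $a_v(I)$ and $b_v(I)$.

**Lemma 3.5.** For every nonempty $I\subseteq\mathcal C$,
$$\mathbb E_v\big[1-b_v(I)\big]\le\mathbb E_v\big[\gamma(a_v(I))-\gamma(b_v(I))\big].$$

The proof uses the following inequality, which we establish in Section 3.2. Put $T(q)=q-q^2+0.6q^3$, so that $\int_0^qh=(1-q)\,T(q)$.

**Lemma 3.6.** Let $0\le a\le q\le b\le1$ with $q>0$, and let $e=b-q$. Then
$$\int_a^q\big(h(z)-h(z+e)\big)\,dz\le T(q)\,\big(e+\gamma(a)-\gamma(b)\big).$$

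*Proof of Lemma 3.5.* Let $q=p(I)$. For a voter $v$, abbreviate $a=a_v(I)$, $b=b_v(I)$ and $e=b-q$.

Suppose $q>0$. Let $U_v$ be the union of the intervals of the members of $I$. It has measure $q$, and up to endpoints it contains $[0,a]$ and lies in $[0,b]$. Since $h$ is decreasing,
$$\int_{U_v}h\ \ge\ \int_0^ah+\int_{a+e}^bh\ =\ (1-q)T(q)-\int_a^q\big(h(z)-h(z+e)\big)\,dz .$$
Lemma 3.6 then gives
$$\frac1{T(q)}\int_{U_v}h\ \ge\ (1-b)-\big(\gamma(a)-\gamma(b)\big).$$
By stability, $\mathbb E_v\int_{U_v}h=\sum_{X\in I}p(X)\phi_X(p)\le0$. The claim follows.

Suppose $q=0$. Then $a=0$. Fix any $X\in I$. Since $z_v(X)\le b$ and $\beta\ge\gamma$,
$$h(z_v(X))\ge h(b)\ge0.4-b+\gamma(b)=(1-b)-\big(\gamma(0)-\gamma(b)\big).$$
The average of the left side is $\phi_X(p)\le0$. ∎

Now fix a consistent $d$ and a candidate $O$. For $t\ge0$, let $I_t=\{X:d(O,X)\le t\}$. Any single cut is crossed by few of these balls.

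**Lemma 3.7.** For every voter $v$ and all but finitely many $z\in[0,1]$, the set of $t$ with $a_v(I_t)<z<b_v(I_t)$ has measure at most $2d(v,O)$.

*Proof.* Let $z$ be interior to the interval of a candidate $Y$.

If $a_v(I_t)<z$, then some $X\notin I_t$ is ranked at least as high as $Y$. Hence
$$t<d(O,X)\le d(v,X)+d(v,O)\le d(v,Y)+d(v,O).$$
If $b_v(I_t)>z$, then some $X'\in I_t$ is ranked no higher than $Y$. Hence
$$t\ge d(O,X')\ge d(v,X')-d(v,O)\ge d(v,Y)-d(v,O).$$
So $t$ lies in an interval of length $2d(v,O)$. ∎

*Proof of Theorem 3.4.* If $v$ ranks $X$ no higher than $Y$, then $d(v,Y)\le d(v,X)\le d(v,O)+d(O,X)$. Therefore
$$d(v,Y)-d(v,O)\le\min_{X\preceq_vY}d(O,X)=\int_0^\infty\mathbf 1\big[v\text{ ranks }Y\text{ below all of }I_t\big]\,dt .$$
Average over $Y\sim p$ and over $v$, and then apply Lemmas 3.5 and 3.7:
$$
\begin{aligned}
S(p,d)-S(O,d)&\le\int_0^\infty\mathbb E_v\big[1-b_v(I_t)\big]\,dt\\
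&\le\mathbb E_v\int_0^1\big(-\gamma'(z)\big)\int_0^\infty\mathbf 1\big[a_v(I_t)<z<b_v(I_t)\big]\,dt\,dz\\
&\le 0.6\cdot2\,S(O,d).
\end{aligned}
$$
Taking $O$ to be optimal gives the bound $11/5$. ∎

### 3.2 The Three-Variable Inequality

*Proof of Lemma 3.6.* Let $\Lambda$ be the left side. Write
$$r=q-a,\qquad T=T(q),\qquad u=q-T=q^2(1-0.6q).$$
Both $T$ and $u$ increase with $q$ on $[0,1]$. At $q=1/2$ they equal $0.325$ and $0.175$, and always $u\le0.4$. If $r=0$ or $e=0$, then $\Lambda=0$ and there is nothing to prove. Otherwise we use the identity
$$\Lambda=re+\int_a^q\beta-\int_{b-r}^b\beta. \tag{1}$$

**Case (1): $b\le1/2$.** Let $s(z)=-h'(z)=4-9.6z+7.2z^2$, and let $\bar s$ be its mean on $[a,b]$.

We have $\Lambda=re\,\mathbb E\,s(a+rU+eU')$, where $U,U'$ are independent and uniform on $[0,1]$. The argument of $s$ has mean $(a+b)/2$ and variance $(r^2+e^2)/12\le(b-a)^2/12$. Since $s$ is a convex quadratic, $\Lambda\le re\bar s$.

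On the other side, $e+\gamma(a)-\gamma(b)=e\bar s+r(\bar s-1)$. Since $r\le q$, we have $r/T-1\le r\kappa$, where
$$\kappa=\frac1T-\frac1q=\frac{1-0.6q}{1-q+0.6q^2}.$$
It therefore suffices to prove $\bar s\,(1-\kappa e)\ge1$.

The expansion $(1+0.4q)(1-q+0.6q^2)=1-0.6q+0.2q^2+0.24q^3$ shows that $\kappa\le1+0.4q\le1.2-0.4e$. The function $s$ decreases on $[0,1/2]$, so $\bar s$ is at least its mean on $[1/2-e,1/2]$, which is $1+1.2e+2.4e^2$. As $e\le1/2$,
$$\bar s\,(1-\kappa e)\ge(1+1.2e+2.4e^2)(1-1.2e+0.4e^2)=1+e^2(1.36-2.4e+0.96e^2)\ge1 .$$

**Case (2): $a\ge1/2$.** On $[1/2,1]$ we have $0\le\beta\le\beta(5/6)=2/45$. By (1),
$$\Lambda=re+\int_a^{a+e}\beta-\int_q^b\beta\le e\Big(q-\frac12+\frac2{45}\Big)\le e\,(q-0.4)\le eT .$$

In the remaining cases $a<1/2<b$. By (1) and $r-T=u-a$, the inequality to prove is
$$(u-a)\,e+\int_a^q\beta-T\beta(a)\ \le\ \int_{b-r}^b\beta. \tag{2}$$

**Case (3): $a<1/2\le q$.** Put $\ell=q-1/2$. Since $\beta$ is unimodal on $[1/2,1]$, its integral over a subinterval of length $\ell$ is smallest at one of the two ends. The leftmost subinterval gives the minimum, because
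$$\int_{1-\ell}^1\beta-\int_{1/2}^{1/2+\ell}\beta=0.3\,\ell^2(1-2\ell)^2\ge0 .$$
The interval $[b-r,b]$ contains $[1/2+e,q+e]$, so $\int_{b-r}^b\beta\ge\int_{1/2}^q\beta$. It remains to show that
$$(u-a)\,e\le T\beta(a)-\int_a^{1/2}\beta. \tag{3}$$

Let $t=1/2-a\le1/2$. Then $\beta(a)=1.2t^2+2.4t^3$ and $\int_a^{1/2}\beta=0.4t^3+0.6t^4$. Since $T\ge0.325$, the right side of (3) is at least
$$t^2(0.39+0.38t-0.6t^2)\ge0.39\,t^2 .$$
Let $t_0=1/2-u>0$. Then $u-a=t-t_0\le t^2/(4t_0)$, and $0\le e\le1-q$. So (3) follows from $1-q\le1.56\,t_0$, which reads
$$q-0.22-1.56q^2+0.936q^3\ge0 .$$
The left side equals $0.007$ at $q=1/2$. It is increasing, since its derivative $1-3.12q+2.808q^2$ has negative discriminant.

**Case (4): $q<1/2<b$.** If $a\ge u$, then $r\le T$. In that case $\int_a^q\beta\le r\beta(a)\le T\beta(a)$, and (2) holds.

Assume $a<u\le0.175$. Put $f=1-b$ and
$$\Psi(x)=T\beta(x)-\int_x^q\beta-(u-x)(1-q).$$
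Since $e=1-q-f$, inequality (2) becomes
$$\Psi(a)+(u-a)f+\int_{b-r}^b\beta\ \ge\ 0. \tag{4}$$
Expanding gives $\Psi(0)=-0.1q^2(1-3.6q)$. For $0\le x\le u$ we have $\beta(x)\ge0.6-3x$ and $-\beta'(x)\le3-8x$. Hence
$$\Psi'(x)=T\beta'(x)+\beta(x)+1-q\ \ge\ 1.6-q-3x-T(3-8x). \tag{5}$$
With $q\le1/2$ and $T\le0.325$, this is at least $0.125-0.4x>0$. If $q\ge5/18$, then $\Psi(a)\ge\Psi(0)\ge0$, and (4) holds.

Now let $q<5/18$. Using $T\le q$ and $x\le q^2<0.08$ in (5) gives $\Psi'(x)\ge0.1$. Hence
$$\Psi(a)\ge0.1a-0.1q^2(1-3.6q).$$
There are two possibilities.

*Suppose $f\ge0.1(1-3q)$.* Then
$$0.1a+(u-a)f\ge0.1(1-3q)\,u\ge0.1q^2(1-3.6q),$$
and (4) holds.

*Suppose $f<0.1(1-3q)$.* For $z\in[b-r,b]$, the variable $y=1-z$ ranges over $[f,f+r]\subseteq[0,\,0.1+0.7q]$. There,
$$\beta(z)=0.6\,y(1-2y)^2\ge0.6\,y\,(0.8-1.4q)^2 .$$
Since $r>T\ge q(1-q)$,
$$\int_{b-r}^b\beta\ge0.3\,q^2(1-q)^2(0.8-1.4q)^2\ge0.3\,q^2(0.8-2.2q)^2\ge0.1q^2(1-3.6q).$$
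The last step holds because $14.52q^2-6.96q+0.92$ has negative discriminant. This proves (4). ∎

### 3.3 Lower Bounds

Goel, Krishnaswamy and Munagala [11] proved $\rho_2\ge3$ by hiding a strong candidate in an election where all pairwise votes are tied. We hide one in an election where all orderings of small sets are equally frequent. The metric is of the type used in [5].

**Theorem 3.8.** Let $U$ be a random variable on $[0,1]$ with rational moments, such that $\mathbb E\,U^j=1/(j+1)$ for $j\le k-1$, where $k\ge2$. Let $\theta=\Pr[U=0]$. Then
$$\rho_k\ge1+\frac1{1-\theta}.$$
In particular, $\rho_4\ge11/5$ and $\rho_5\ge17/8$.

*Proof.* For each candidate $O$, define a profile as follows. A random voter assigns the value $U$ to $O$ and independent uniform values in $[0,1]$ to the other candidates. She ranks the candidates by increasing value.

Consider an ordering of $l$ candidates that has $O$ in position $j+1$. Its probability is
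$$\frac{\mathbb E\big[U^j(1-U)^{l-1-j}\big]}{j!\,(l-1-j)!}.$$
This number is rational, so a finite electorate realizes the profile. For $l\le k$ it equals $1/l!$, by the moment condition. Sets that omit $O$ are also ordered uniformly.

Thus all $n$ profiles have the same $k$-tournament, and a $k$-tournament rule outputs the same lottery $p$ on all of them. Choose $O$ with $p(O)\le1/n$, and use its profile.

We place everyone in $\mathbb R^{\mathcal C}$ with the maximum norm.

- Candidate $X$ has coordinate $0$ at $X$ and $2$ elsewhere.
- A voter who ranks $O$ first is located at $O$.
- Any other voter $v$ has coordinate $1$ at each $X\succeq_vO$ and $3$ elsewhere.

Every voter's distance to $X$ equals her coordinate at $X$, so the metric is consistent. We have $0<S(O,d)\le1-\theta$. For every $Y\ne O$,
$$S(Y,d)-S(O,d)=2\,w(O,Y)=1 .$$
The distortion is therefore at least $1+(1-1/n)/(1-\theta)$. Let $n\to\infty$.

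For $k=4$, use Simpson's rule: $U$ takes the values $0,\,1/2,\,1$ with probabilities $1/6,\,2/3,\,1/6$.

For $k=5$, use the three-point Radau rule, which is exact up to degree four. Here $U=0$ with probability $1/9$, and $U=(6\mp\sqrt6)/10$ with probability $(16\pm\sqrt6)/36$. All its moments are rational, because they are invariant under $\sqrt6\mapsto-\sqrt6$. ∎

Theorems 3.4 and 3.8 give $\rho_4=11/5$. Since $\rho^*\le2.1248<17/8$ [2], they also give $\rho_k>\rho^*$ for every $k\le5$.

## 4 Tournament-Minimax Voting Rule

We now show that $\rho_k$ tends to $\rho^*$. The difficulty is that the adversary may pair each metric with a different profile, as in Theorem 3.8. An optimal lottery for one of those profiles can be poor for the others.

The key observation is that any $k$ of the profiles agree on any $k$ candidates. We apply it to the optimal candidates of $k$ randomly chosen metrics.

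### 4.1 Description

Fix a $k$-tournament on $\mathcal C$ with $k\ge2$. Let $Z$ be its Copeland winner, with a fixed tie-breaking order. Put $\eta_Y=w(Y,Z)$ for $Y\ne Z$, put $\eta_Z=1$, and let $\mathcal A=\{Y:\eta_Y>0\}$.

A *scenario* $\omega$ consists of a profile with the given $k$-tournament and a consistent metric whose optimal social cost is $1$. Let $O_\omega$ be an optimal candidate, and let $c_\omega(Y)$ be the social cost of $Y$. The Copeland bound and Lemma 2.1, applied in both directions, give
$$c_\omega(Z)\le5,\qquad c_\omega(Y)\le\frac{10}{\eta_Y}\ \ \text{for }Y\in\mathcal A,\qquad c_\omega(Y)\ge c_\omega(Z)-10\,\eta_Y\ \ \text{for }Y\in\mathcal C. \tag{6}$$
The last inequality uses $(1-\eta)/(1+\eta)\ge1-2\eta$.

**Definition 4.1.** TournamentMinimax outputs the lexicographically smallest lottery $p$ on $\mathcal A$ that minimizes
$$\sup_\omega\ \sum_Yp(Y)\,c_\omega(Y).$$

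By (6), the cost vectors on $\mathcal A$ are bounded, so the minimum is attained. Call it $V$.

If a consistent metric has optimal cost $0$, the same two bounds show that every member of $\mathcal A$ has cost $0$. Hence the output has distortion at most $V$ on every profile with this $k$-tournament.

### 4.2 Distortion Analysis

**Theorem 4.2.** For every $k\ge2$, TournamentMinimax has distortion at most
$$\rho^{(k)}+39\sqrt{\frac{\ln(4k)}{k-1}} .$$
Consequently, $\rho^*\le\rho_k\le\rho^*+O\big(\sqrt{\log k/k}\big)$.

Fix $V'<V$. By the minimax theorem, there is a finitely supported distribution $\mu$ on scenarios such that
$$\mathbb E_{\omega\sim\mu}\,c_\omega(Y)\ge V'\qquad\text{for all }Y\in\mathcal A. \tag{7}$$
Put $N=k-1$ and $\delta=\sqrt{\ln(4k)/N}$.

We first show that a sample from $\mu$ rarely makes a fixed candidate look much better than $V'$. The costs need not have bounded variance, so we measure them relative to $Z$.

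**Lemma 4.3.** Fix $Y\in\mathcal C$, and let $\bar c(Y)$ be its average cost over $N$ independent scenarios drawn from $\mu$. Then
$$\Pr\big[\bar c(Y)<V'-34\delta\big]\le\frac1{2k}.$$

*Proof.* Since $0\le c_\omega(Z)\le5$, Hoeffding's inequality gives
$$\bar c(Z)\ge\mathbb E\,c_\omega(Z)-4\delta \tag{8}$$
except with probability at most $e^{-N\delta^2}=1/(4k)$.

Write $\eta=\eta_Y$. If $\eta\le\delta$, then (6), (7) and (8) give $\bar c(Y)\ge V'-14\delta$.

Suppose $\eta>\delta$, so that $Y\in\mathcal A$. Let
$$W=c_\omega(Y)-c_\omega(Z)+10\eta,\qquad\Delta=\mathbb E\,c_\omega(Y)-V'\ge0 .$$
By (6), $0\le W\le20/\eta$. By (7) for $Z$, $\mathbb E W\le\Delta+10\eta$.

By the multiplicative Chernoff bound, except with probability at most $e^{-N\delta^2}$, the sample average of $W$ falls below its mean by at most
$$\delta\sqrt{\frac{40\,\mathbb EW}{\eta}}\ \le\ \delta\sqrt{\frac{40\Delta}{\eta}}+20\delta\ \le\ \Delta+\frac{10\delta^2}{\eta}+20\delta\ \le\ \Delta+30\delta .$$
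Together with (8), this gives $\bar c(Y)\ge\mathbb E\,c_\omega(Y)-\Delta-34\delta=V'-34\delta$. ∎

*Proof of Theorem 4.2.* Draw $\omega_1,\dots,\omega_k$ independently from $\mu$, and write $O_j=O_{\omega_j}$. Conditional on $\omega_j$, the candidate $O_j$ is fixed and the other $N$ scenarios are independent. By Lemma 4.3 and a union bound, there is an outcome in which
$$\frac1{k-1}\sum_{i\ne j}c_{\omega_i}(O_j)\ge V'-34\delta\qquad\text{for every }j. \tag{9}$$
Fix such an outcome, and let $K=\{O_1,\dots,O_k\}$.

Since $|K|\le k$, the $k$ profiles induce the same distribution on rankings of $K$. After replicating voters to a common electorate size, they restrict to a single election on $K$. Each scenario $\omega_i$ supplies a metric consistent with this election, in which $O_i\in K$ is optimal and has cost $1$.

By the definition of $\rho^{(k)}$, some lottery on $K$ has expected cost at most $\rho^{(k)}$ in all $k$ scenarios. Averaging over the scenarios, some $j$ satisfies
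$$\frac1k\sum_{i=1}^kc_{\omega_i}(O_j)\le\rho^{(k)} .$$
Costs are nonnegative and $\rho^{(k)}\le5$. So (9) gives
$$V'-34\delta\le\frac{k}{k-1}\,\rho^{(k)}\le\rho^{(k)}+\frac5{k-1}\le\rho^{(k)}+5\delta .$$
Letting $V'$ increase to $V$ completes the proof. ∎

## 5 Conclusions and Future Directions

We showed that four-way comparisons allow distortion exactly $11/5$. We also showed that comparisons of bounded size approach the optimal distortion for complete rankings. We do not give a polynomial-time implementation of either rule.

The values $3$, $7/3$ and $11/5$ all match the quadrature bound of Theorem 3.8. This pattern cannot continue forever, because those bounds tend to $2$ while $\rho^*>2.11$. The first open case is the following.

> Is $\rho_5=17/8$?

Complete rankings are strictly better for $k\le5$, and Theorem 4.2 leaves open whether they remain so.

> Is there a finite $k$ with $\rho_k=\rho^*$?
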